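\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\operatorname}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\SL}{\op{SL}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\tr}{\op{Tr}}
\newcommand{\Av}{\op{Av}}
\newcommand{\Var}{\op{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\op{Re}}
\newcommand{\im}{\op{Im}}
\newcommand{\sm}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
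\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Special divisors and rational images]{Special divisors and rational images of Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Siegel modular variety of genus $g\ge36$ and arbitrary level has no special divisors in the sense of Weissauer: a non-zero holomorphic differential form of degree less than the dimension has non-zero restriction to every divisor. We deduce that every variety of smaller dimension dominated by such a modular variety is rationally connected.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\Gamma\subset\Sp(2g,\ZZ)$ be a subgroup of finite index, and let $\calA_g(\Gamma)$ be the corresponding Siegel modular variety, of dimension $N=g(g+1)/2$. Holomorphic differential forms have been a main tool in the birational study of these varieties since Freitag \cite{Fre75,Fre78} used them to disprove unirationality. Forms of degree less than $N$ extend to every smooth projective model \cite{FP}, and their possible degrees were found by Weissauer \cite{We83}. Forms of degree $N-1$ were constructed by Freitag, by Salvati Manni \cite{SM}, and by Dalla Piazza, Fiorentino, Grushevsky, Perna and Salvati Manni \cite{DFGPS}.

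A form of degree $N-1$ restricts to a canonical form on each divisor, and the problem is to decide when this restriction is zero. Following Weissauer \cite{We87}, we call a prime divisor $D$ \emph{special} if some non-zero holomorphic $(N-1)$-form restricts to zero on it. If $D$ is the divisor of a modular form $h$, and the form is written as $\tr(A\,d\check\tau)$ in the notation of \cite{DFGPS}, this means that $\tr(A\,\partial h)$ vanishes on $D$. The search for special divisors is the motivation given in \cite{DFGPS} for studying degree $N-1$.

On a smooth projective variety of Picard number one there are no special divisors, by the Hodge--Riemann relations. For $\calA_g(\Gamma)$ this argument fails because of the boundary, and special divisors do exist in genus $2$ and $3$ (see Remarks \ref{rem:g3} and \ref{rem:g2}). Weissauer \cite{We86} and Tsuyumine \cite{Ts} showed that for large $g$ each divisor of $\calA_g$ carries a non-zero restriction of \emph{some} holomorphic tensor. Restriction theorems for a \emph{given} form, such as those of Clozel and Venkataramana \cite{CV}, allow the subvariety to be replaced by a Hecke translate. Our first result applies to every form and every divisor, and settles the existence problem for special divisors in large genus, at all levels.

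\begin{thm}\label{thm:special}
Let $\omega$ be a non-zero holomorphic form of degree $p<N$ on $\calA_g(\Gamma)$. Assume that $g\ge36$, or that $g\ge3$ and $p\le N-2$. Then the restriction of $\omega$ to every prime divisor is non-zero. In particular, for $g\ge36$ no $\calA_g(\Gamma)$ contains a special divisor.
\end{thm}

The main case is $p=N-1$. There we also bound the norm of the restriction from below, uniformly in the level and in the divisor (Theorem \ref{thm:norm}). Thus for $g\ge36$ each of the forms constructed in \cite{Fre78,SM,DFGPS} gives a non-zero canonical form on each divisor, and the geometric genus of any prime divisor is at least the dimension of the space of holomorphic $(N-1)$-forms.

Our second result concerns the subfields of the field of Siegel modular functions. For large $g$ this field is of general type. In contrast, all its subfields of smaller transcendence degree over $\CC$ are function fields of rationally connected varieties.

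\begin{thm}\label{thm:rc}
Let $\calA_g(\Gamma)\dashrightarrow Y$ be a dominant rational map to a smooth projective variety with $\dim Y<N$. Assume that $g\ge36$, or that $g\ge3$ and $\dim Y\le N-2$. Then $Y$ is rationally connected.
\end{thm}

This is false for $g=2$. We do not expect the bound $36$ to be sharp, and we leave open whether special divisors exist for $4\le g\le35$.

The idea of the proof of Theorem \ref{thm:special} is the following. The vanishing orders of $h$ determine a horoball at each cusp of corank one, and $\omega$ restricts to zero on the divisor of $h$ exactly when the constant terms of $\omega$ have, on these horoballs, the same total mass as $\omega$ itself. We show that the horoballs have size at most $(1+o(1))g/\pi e$ on average. For the full modular group, a bound twice as large follows from the slope estimate of Bakker and Grushevsky \cite{BG}; we need the smaller constant, and uniformity in the level. We then prove an inequality of large sieve type, which says that the constant terms at different cusps stay almost orthogonal on horoballs of size up to $(2-o(1))g/\pi e$. They can therefore account for only about half of the required mass.

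The paper is organized in six sections. Section 1 fixes the notation. In section 2 we compute the norm of the restriction of a form to a divisor. In section 3 we bound the vanishing orders, and in section 4 we prove the large sieve inequality. Theorems \ref{thm:special} and \ref{thm:rc} are proved in sections 5 and 6.

\section{Definitions and notation}
\subsection{Siegel modular varieties}
Let $G:=\Sp(2g,\RR)$ and $\Gamma_g:=\Sp(2g,\ZZ)$ act on the Siegel upper half-space $\calH_g$. Forms and divisors on $\calA_g(\Gamma)$ are identified with $\Gamma$-invariant ones on $\calH_g$. Both theorems may be proved after passing to a subgroup of finite index. By the congruence subgroup property we may thus assume that
\[
g\ge3,\qquad \Gamma=\Gamma_g(n)\ \text{ with } n\ge3,\qquad X:=\calA_g(\Gamma),
\]
where $\Gamma_g(n)$ is the principal congruence subgroup. We write $y:=\im\tau$, and denote by $\mu$ the $G$-invariant measure on $\calH_g$ giving $X$ volume one. For a real function $F$ on $X$ we put $\Var F:=\int F^2d\mu-(\int Fd\mu)^2$.

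Let $L$ be the line bundle of modular forms of weight one, with curvature form $\lambda:=-\frac{i}{2\pi}\partial\bar\partial\log\det y$. By Borel's theorem $H^1(\Gamma,\QQ)=0$ and $H^2(\Gamma,\QQ)=\QQ\, c_1(L)$ for $g\ge3$ (see \cite[Theorem 3.2]{Ha}), so that
\begin{equation}\label{pic}
\op{Pic}(X)\otimes\QQ=\QQ\,L.
\end{equation}
In particular, as observed by Freitag \cite{Fre83}, a positive multiple of any prime divisor is the divisor of a modular form of positive weight.

We fix a smooth projective toroidal compactification $\bar X$ with simple normal crossing boundary $\Delta$ \cite{AMRT}. The canonical extension $\bar L$ of $L$ is the pullback of an ample $\QQ$-line bundle on the Satake compactification, and $\lambda$ is integrable on $\bar X$ and represents $c_1(\bar L)$ as a current. The canonical extension of $\Omega^p_X$ is $\Omega^p_{\bar X}(\log\Delta)$; for these facts see \cite{Mu}. By the Koecher principle, vector-valued modular forms extend to sections of the canonical extensions. By \cite{FP}, holomorphic forms of degree $p<N$ extend to $\bar X$ without poles.

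Let $\vol:=\bigwedge_{i\le j}d\tau_{ij}$. Every $(N-1)$-form is the contraction $\iota_\xi\vol$ with a vector field, that is, with a symmetric matrix $\xi$. We define a pointwise Hermitian product on such forms by
\[
i^{(N-1)^2}\omega\wedge\bar\omega'\wedge\lambda=(\omega,\omega')\,d\mu,
\]
and put $\|\omega\|^2:=\int_X(\omega,\omega)d\mu$. This product is $G$-invariant, and the isotropy representation is irreducible, so for some constant $c_0>0$
\begin{equation}\label{metric}
(\iota_\xi\vol,\iota_{\xi'}\vol)=c_0(\det y)^{g+1}\tr(y^{-1}\xi y^{-1}\bar\xi').
\end{equation}

\subsection{Cusps and horospheres}
Let $\calP$ be the set of primitive row vectors in $\ZZ^{2g}$ up to sign, and let $\langle\ ,\ \rangle$ be the symplectic form. The finite set $\calC:=\calP/\Gamma$ of residues modulo $n$ up to sign indexes the cusps of corank one, and the components $\Delta_v$ of $\Delta$ over them. We write $\Av$ for the arithmetic mean over $v\in\calC$, and $\Gamma_v$, $\Gamma_{v,w}$ for stabilizers in $\Gamma$. For a real vector $v=(c,d)$ put
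\[
\ell_v(\tau):=(c\tau+d)\,y^{-1}\,\overline{(c\tau+d)}^{\,t}.
\]
Then $\ell_v(\gamma\tau)=\ell_{v\gamma}(\tau)$ and $\ell_v(i1_g)=|v|^2$.

The group $\Gamma_g$ normalizes $\Gamma$ and is transitive on $\calP$, so it is enough to describe constructions at a cusp for $v_0:=(0,\dots,0,1)$. We write
\[
\tau=\begin{pmatrix}\tau'&z\\ z^t&\tau''\end{pmatrix},\qquad \tau'\in\calH_{g-1},\quad y':=\im\tau',
\]
\[
u:=\frac1{\ell_{v_0}}=\frac{\det y}{\det y'}=\im\tau''-(\im z)^t\,y'^{-1}\im z.
\]
The symplectic transvections along $v_0$ act by real translations of $\tau''$, and $e^{2\pi i\tau''/n}$ is a local equation of $\Delta_{v_0}$. Up to a constant, $\mu$ is $(u\det y')^{-g-1}$ times the Lebesgue measure in $\tau',z,\re\tau'',u$.

For a $\Gamma_v$-invariant function $F$, let $[F]_v(\ell)$ be its mean over the horosphere $\Gamma_v\backslash\{\ell_v=\ell\}$, which has finite volume. For a family $f=(f_v)_{v\in\calC}$ of functions on $(0,\infty)$ put
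\[
\calI(f):=\kappa\,\Av\int_0^\infty f_v(\ell)\,\ell^{g-1}d\ell,\qquad E_f:=\sum_{v\in\calP}f_v(\ell_v).
\]
By the formula for $\mu$, the constant $\kappa>0$ can be chosen so that for all integrable functions $F_v$ on $\Gamma_v\backslash\calH_g$
\begin{equation}\label{unfold}
\sum_{v\in\calC}\int_{\Gamma_v\backslash\calH_g}F_v\,d\mu=\calI\big(([F_v]_v)_v\big).
\end{equation}
In particular $\int_XE_f\,d\mu=\calI(f)$. Siegel's mean value theorem gives $\kappa=\pi^g/(2\zeta(2g)(g-1)!)$, so $\kappa^{-1/g}\sim g/\pi e$, but this value is not used in the proofs. We call $f$ a \emph{profile} if the $f_v$ are real, bounded, piecewise continuous and compactly supported in $(0,\infty)$.

\section{Restricting differential forms to divisors}
The description of differential forms at the boundary is due to Weissauer \cite{We83,We87}; we follow the account of it in \cite{Ma}, and claim no novelty for it. We include a proof of what we need.

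A holomorphic $p$-form on $X$ has a Fourier expansion
\[
\omega=\sum_{T\ge0}a(T)\,e^{2\pi i\tr(T\tau)},
\]
where the $a(T)$ are $p$-forms with constant coefficients. Let $e_g$ be the last basis vector of $\CC^g$, and let $\eta:=\iota_{e_ge_g^t}\vol$. Up to sign, $\eta$ is the product of the differentials of all entries of $\tau'$ and $z$.

\begin{lm}\label{lm:fourier}
Let $p<N$, and suppose that the last $j\ge1$ rows and columns of $T$ vanish. Let $\alpha$ be a product of $N-1-p$ differentials of entries of the upper left block of $\tau$ of size $g-j$. Then $a(T)\wedge\alpha=0$, unless $j=1$ and $p=N-1$. In that case $a(T)$ is a multiple of $\eta$.
\end{lm}
\begin{proof}
Let $U=\sm{1&0}{B&A}$ with $A\in\SL(j)$. The map $\tau\mapsto U\tau U^t$ preserves $\tr(T\tau)$, $\alpha$ and $\vol$. If $U$ is integral and congruent to $1$ modulo $n$, it preserves $\omega$, and hence $a(T)$. By Zariski density, $a(T)$ is invariant under all complex $U$ of this shape. So $a(T)\wedge\alpha=\iota_\xi\vol$ with $U\xi U^t=\xi$. Varying $B$ shows that only the lower right $j\times j$ block of $\xi$ can be non-zero, and varying $A$ shows that this block vanishes if $j\ge2$.

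It remains to treat $j=1$ and $q:=N-p\ge2$. Write $a(T)=\iota_\Xi\vol$ with $\Xi\in\bigwedge^q\Sym^2\CC^g$. We know that $a(T)\wedge\alpha=c\,\eta$, and $c=\pm(\alpha\wedge d\tau'')(\Xi)$ depends only on the part of $\Xi$ of degree $2$ in $e_g$. Now $\Xi$ is fixed by the unipotent radical of the stabilizer of $\CC e_g$. In an irreducible representation of $\GL(g)$, such vectors have degree in $e_g$ equal to the first entry of the highest weight. The highest weights in $\bigwedge^q\Sym^2\CC^g$ have Frobenius form $(a_1+1,\dots,a_s+1\,|\,a_1,\dots,a_s)$ with $\sum(a_i+1)=q$ \cite[I.5 and I.8]{Mac}. For $q\ge2$ their first entry is $a_1+2\ge3$. Hence $c=0$.
\end{proof}

For $p=N-1$ we define the \emph{constant term} $\omega_v$ as the average of $\omega$ over the transvections along $v$. By the lemma,
\begin{equation}\label{const}
\omega_{v_0}=\phi(\tau')\,\eta .
\end{equation}
Here $\phi$ is a modular form of genus $g-1$ and weight $g+1$. It is a cusp form, by the case $j\ge2$ of the lemma applied to the $\Gamma_g$-translates of $\omega$. By \eqref{metric},
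\[
(\omega_{v_0},\omega_{v_0})=c_0|\phi|^2(\det y')^{g+1}u^{g-1}.
\]
It follows that $\ell_v^{g-1}(\omega_v,\omega_v)$ is bounded, and that there are numbers $b_v\ge0$ with
\begin{equation}\label{bv}
[(\omega_v,\omega_v)]_v(\ell)=b_v\,\ell^{1-g}.
\end{equation}

Let $h\ne0$ be a scalar modular form of weight $k>0$, vanishing to order $nm_v$ along $\Delta_v$. Thus $m_{v_0}$ is the least $T_{gg}$ in its Fourier expansion. We put
\[
r_v:=4\pi m_v/k.
\]

\begin{prop}\label{prop:restr}
Let $D$ be the divisor of $h$ on $X$, and let $\omega\ne0$ be a holomorphic $p$-form. If $p\le N-2$, then $\omega$ has non-zero restriction to some component of $D$. If $p=N-1$, then
\begin{equation}\label{restr}
\frac1k\int_Di^{p^2}\omega\wedge\bar\omega=\|\omega\|^2-\kappa\Av(r_vb_v).
\end{equation}
\end{prop}
\begin{proof}
Represent $c_1(\bar L)$ by a smooth form $\lambda_0$, a multiple of the pullback of the Fubini--Study form under a projective embedding of the Satake compactification. The form $\Pi:=i^{p^2}\omega\wedge\bar\omega\wedge\lambda_0^{N-1-p}$ is smooth and closed on $\bar X$. Hence
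\begin{equation}\label{PL}
k\int_{\bar X}\Pi\wedge\lambda_0=\int_D\Pi+\sum_{E\subset\Delta}\op{ord}_E(h)\int_E\Pi,
\end{equation}
and the left side is positive.

Let $E$ be a component of $\Delta$ lying over a cusp of corank $j$. After applying an element of $\Gamma_g$, it corresponds to a ray spanned by $\sm{0&0}{0&S}$, with $S$ positive definite of size $j$. The forms $a(T)$ have at most logarithmic poles along $E$, and $e^{2\pi i\tr(T\tau)}$ vanishes on $E$ unless the last $j$ rows and columns of $T$ are zero. So only these $T$ contribute to $\omega|_E$. Moreover, $\lambda_0|_E$ involves only the differentials of the upper left block of size $g-j$ and their conjugates. By Lemma \ref{lm:fourier}, $\Pi|_E=0$ unless $j=1$ and $p=N-1$. This proves the first claim.

Let $p=N-1$. The left side of \eqref{PL} is $k\|\omega\|^2$, and $\omega|_{\Delta_{v_0}}=\phi\,\eta$. The quotient of $\{\ell_{v_0}<r\}$ by $\Gamma_{v_0}$ is fibered over a Zariski open subset of $\Delta_{v_0}$, with fibers $\{0\le\re\tau''<n,\ u>1/r\}$. On a fiber $\lambda=d(\re\tau'')\wedge du/4\pi u^2$, which has integral $nr/4\pi$. Therefore
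\[
\frac{nm_v}{k}\int_{\Delta_v}\Pi=\int_{\Gamma_v\backslash\{\ell_v<r_v\}}(\omega_v,\omega_v)\,d\mu .
\]
By \eqref{unfold} and \eqref{bv}, the sum of these terms over $\calC$ is $\kappa\Av(r_vb_v)$.
\end{proof}

\section{Vanishing orders at the cusps}
Both of our estimates rest on the following variance bound. For the full modular group it is due to Kelmer and Yu \cite{KY}, and the formula with a Fourier transform used in the proof is given by Holm and Kim \cite{HK}. We need it with a constant independent of the level.

\begin{lm}\label{lm:var}
Every profile $f$ satisfies $\Var E_f\le2\,\calI(f^2)$.
\end{lm}
\begin{proof}
Let $\Ad$ be the adeles of $\QQ$, and give $\Ad^{2g}$ its self-dual measure. For a real Schwartz--Bruhat function $\varphi$, let $\hat\varphi$ be its Fourier transform with respect to $\langle\ ,\ \rangle$, and put
\[
\Theta_\varphi(\gamma):=\sum_{w\in\QQ^{2g}\setminus0}\varphi(w\gamma),\qquad \gamma\in\Sp(2g,\QQ)\backslash\Sp(2g,\Ad).
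\]
The stabilizer $Q$ of $v_0$ is the semidirect product of $\Sp(2g-2)$ and a Heisenberg group. With probability measures on the adelic quotients, we have \cite[Chapter III]{Weil}
\begin{equation}\label{weil}
\int\Theta_\varphi F=\int_{\Ad^{2g}}\varphi(x)F^Q(x)\,dx,\quad\text{where }F^Q(v_0\gamma):=\int_{Q(\QQ)\backslash Q(\Ad)}F(q\gamma)\,dq .
\end{equation}
The case $F=1$ is Siegel's mean value theorem.

We compute $\Theta_\varphi^Q(x)$ by splitting the sum over $w$. The multiples of $v_0$ are fixed by $Q$. For $m\in\QQ^\times$ the Heisenberg group is simply transitive on the hyperplane $\langle v_0,w\rangle=m$, so these $w$ contribute the integral of $\varphi$ over the adelic hyperplane $\langle x,\cdot\rangle=m$. For $w\in v_0^\perp\setminus\QQ v_0$, averaging over the Heisenberg group turns the sum along $v_0$ into an integral, and the mean value theorem for $\Sp(2g-2)$ does the same for the sum over $v_0^\perp/v_0$. So these $w$ contribute the integral over $\langle x,\cdot\rangle=0$. Poisson summation in $m\in\QQ$ now gives
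\[
\Theta^Q_\varphi(x)=\hat\varphi(0)+\sum_{a\in\QQ^\times}\big(\varphi(ax)+\hat\varphi(ax)\big).
\]
Hence $\Var\Theta_\varphi=B(\varphi,\varphi)+B(\hat\varphi,\varphi)$, where
\[
B(\varphi_1,\varphi_2):=\sum_{a\in\QQ^\times}\int\varphi_1(ax)\overline{\varphi_2(x)}\,dx .
\]
This series converges absolutely, since the term with $a=b/c$ in lowest terms is $O(\max(|b|,|c|)^{-2g})$. The form $B$ is positive semidefinite, being the $L^2$ product of the functions $\sum_a\varphi_i(ax)$ on $\QQ^\times\backslash\Ad^{2g}$. Plancherel's theorem and the product formula give $B(\hat\varphi,\hat\varphi)=B(\varphi,\varphi)$. Thus $\Var\Theta_\varphi\le2B(\varphi,\varphi)$.

Now put $\varphi(x):=\frac12f_v(|x_\infty|^2)$ if the finite part of $x$ is a primitive vector of $\hat\ZZ^{2g}$ congruent to $\pm v$ modulo $n$, and $\varphi(x):=0$ otherwise. Smoothing $f$, and imposing primitivity at only finitely many primes, exhibits $\varphi$ as an almost everywhere limit of Schwartz--Bruhat functions dominated by a fixed one. So the inequality holds for $\varphi$. By strong approximation $\Theta_\varphi$ is the function $E_f$ on $X$. Finally, only $a=\pm1$ contribute to $B(\varphi,\varphi)$, so $B(\varphi,\varphi)=\int2\varphi^2=\int_XE_{f^2}\,d\mu=\calI(f^2)$.
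\end{proof}

Let $F$ be a bounded continuous real function on $X$ with $\int F\,d\mu=1$. For every profile $f$, formula \eqref{unfold} and the lemma give
\[
\calI\big(f\cdot([F]-1)\big)=\int_X(F-1)E_f\,d\mu\le\big(2\Var F\cdot\calI(f^2)\big)^{1/2}.
\]
Since profiles are dense in $L^2$, we conclude that
\begin{equation}\label{dual}
\calI\big(([F]-1)^2\big)\le2\Var F .
\end{equation}
We will apply this to a small power of the Petersson norm of $h$.

\begin{lm}\label{lm:gap}
Let $h\ne0$ be a cusp form of weight $k$, and let $F:=|h|^{1/4k}(\det y)^{1/8}$. Then $\Var F\le(\int F\,d\mu)^2$.
\end{lm}
\begin{proof}
We use the complete metric $\tr(y^{-1}d\tau\,y^{-1}d\bar\tau)$, whose Laplacian $\nabla^2$ satisfies $\nabla^2\log\det y=-N$. We first show that smooth bounded functions $\Phi$ on $X$ satisfy
\begin{equation}\label{poincare}
\Var\Phi\le\frac8N\int|\nabla\Phi|^2d\mu .
\end{equation}
Consider $\SL(2,\RR)\ltimes\RR^2\subset\SL(3,\RR)\subset\GL(g,\RR)\subset G$. By Moore's theorem, $\RR^2$ fixes no non-zero function of mean zero in $L^2(\Gamma\backslash G)$. It follows that $\SL(2,\RR)$ acts on these functions by a tempered representation, so that matrix coefficients of $\op{SO}(2)$-fixed unit vectors are bounded by the Harish-Chandra function \cite[Chapter V, \S3]{HT}. At $\exp(sH)$, where $H=\op{diag}(1,-1)$, that function equals $1-s^2/4+O(s^4)$. Letting $s\to0$ gives $\|H\Phi\|^2\ge\frac12\Var\Phi$. On the other hand, $H$ defines a tangent vector to $\calH_g$ of squared length $8$, and $\op{U}(g)$ acts irreducibly on the real tangent space, of dimension $2N$. Hence $\|H\Phi\|^2=\frac8{2N}\|\nabla\Phi\|^2$, and \eqref{poincare} follows.

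Put $\psi_\ep:=\frac1k\log(|h|^2(\det y)^k+\ep)$ and $F_\ep:=e^{\psi_\ep/8}$. For $\ep>0$ these functions are smooth and bounded. Away from the zeros of $h$ we have $\nabla^2\psi_0=-N$, and $\psi_\ep$ is a convex function of $\psi_0$ with derivative in $[0,1]$. So $\nabla^2\psi_\ep\ge-N$ everywhere. Multiply by $\chi^2F_\ep^2$, where $0\le\chi\le1$ has compact support, and integrate by parts:
\[
16\int\chi^2|\nabla F_\ep|^2+16\int\chi F_\ep\,\nabla\chi\cdot\nabla F_\ep\le N\int F_\ep^2 .
\]
By completeness we may let $\chi\to1$ with $\sup|\nabla\chi|\to0$. This gives $\int|\nabla F_\ep|^2\le\frac N{16}\int F_\ep^2$, and so $\Var F_\ep\le\frac12\int F_\ep^2$ by \eqref{poincare}. Equivalently, $\Var F_\ep\le(\int F_\ep)^2$. Now let $\ep\to0$.
\end{proof}

\begin{prop}\label{prop:order}
Let $g\ge36$. Every non-zero modular form $h$ of positive weight satisfies
\[
\kappa\Av(r_v^g)\le142\,g^5 .
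\]
\end{prop}
\begin{proof}
Replacing $h$ by $h^j$ times a fixed cusp form and letting $j\to\infty$, we may assume that $h$ is a cusp form. Scale it so that the function $F$ of Lemma \ref{lm:gap} has mean one. Then \eqref{dual} gives
\begin{equation}\label{two}
\calI\big(([F]-1)^2\big)\le2 .
\end{equation}

Consider a cusp with $r:=r_v>0$, which we may take to be $v_0$. For fixed $\tau'$ and $z$, the function $e^{-2\pi im_v\tau''}h$ is holomorphic in $e^{2\pi i\tau''/n}$ on a disc. The mean of a positive power of its modulus over a circle is therefore a non-decreasing function of the radius. Integrating over $\tau'$ and $z$, we see that
\[
u^{-1/8}\,e^{ru/8}\,[F]_v(1/u)
\]
is non-increasing in $u$. Put $A(s):=[F]_v(re^{-s})$, so that $e^{(e^s-s)/8}A(s)$ is non-increasing. For $s\ge0$ the function $e^s-s$ increases by at least $8/g^2$ between $s$ and $s+4/g$. Hence $A(s+4/g)\le e^{-1/g^2}A(s)$, which implies
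\[
|A(s)-1|+|A(s+4/g)-1|\ge1-e^{-1/g^2}\qquad(s\ge0).
\]
Take norms in $L^2((0,\infty),e^{-gs}ds)$. The norm of the second term is at most $e^2$ times that of the first. Thus
\[
\int_0^r\big([F]_v(\ell)-1\big)^2\ell^{g-1}d\ell=r^g\int_0^\infty(A(s)-1)^2e^{-gs}ds\ge\frac{r^g(1-e^{-1/g^2})^2}{g(1+e^2)^2}\ge\frac{r^g}{71g^5},
\]
where we used $(1+e^2)^2<70.4$. Averaging over $v$ and applying \eqref{two} finishes the proof.
\end{proof}

\section{A large sieve inequality for constant terms}
In this section $g\ge36$, and $\omega$ is a holomorphic $(N-1)$-form on $X$. The quantity $\kappa\Av(R_vb_v)$ is the total mass of the constant terms on the horoballs $\{\ell_v<R_v\}$. If these were disjoint, it would be at most $\|\omega\|^2$. They in fact cover $X$ on average $\kappa\Av(R_v^g)/g$ times, and we show that almost the same bound holds until this number is nearly $2^g$.

\begin{prop}\label{prop:sieve}
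For any non-negative numbers $(R_v)_{v\in\calC}$,
\[
\kappa\Av(R_vb_v)\le\|\omega\|^2\Big(1+2^{-g}\big(1+11g^{-3/2}\kappa\Av(R_v^g)\big)\Big).
\]
\end{prop}

Fix $\ep>0$, let $\chi_v$ be the indicator function of $\{\ep<\ell<R_v\}$, and define profiles
\[
f_v(\ell):=\chi_v(\ell)\sqrt{b_v}\,\ell^{(1-g)/2},\qquad \tilde f_v(\ell):=f_v(\ell/\sqrt g).
\]
For $v,w\in\calP$ put
\[
I_{v,w}:=\int_{\Gamma_{v,w}\backslash\calH_g}\chi_v(\ell_v)\chi_w(\ell_w)\,(\omega_w,\omega_v)\,d\mu .
\]
The constant terms are uniformly bounded on the support of the integrand, and $E_\chi\in L^2(X)$ by Lemma \ref{lm:var}. So these integrals, and their sum over $\calP^2/\Gamma$, converge absolutely. The main step is the following estimate.

\begin{lm}\label{lm:pair}
For $v\ne w$ in $\calP$,
\[
|I_{v,w}|\le e\,2^{-g}g^{1/2-g}\int_{\Gamma_{v,w}\backslash\calH_g}\tilde f_v(\ell_v)\tilde f_w(\ell_w)\,d\mu .
\]
\end{lm}
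\begin{proof}
Suppose first that $\langle v,w\rangle=0$. The transvections along $v$ commute with $\Gamma_{v,w}$ and preserve $\ell_v$, $\ell_w$ and $\omega_v$, so we may replace $\omega_w$ by its average over them. Move $v$ and $w$ by $\Gamma_g$ into the span of the last two basis vectors. The average is then the sum of the Fourier terms of $\omega$ for which the last two rows and columns of $T$ vanish. It is zero by Lemma \ref{lm:fourier}, so $I_{v,w}=0$.

Let now $m:=|\langle v,w\rangle|>0$.

\smallskip
\emph{Step 1: the integrand.} Consider the partial inversion $J\in\Gamma_g$,
\[
J\tau=\begin{pmatrix}\tau'-zz^t/\tau''&z/\tau''\\ z^t/\tau''&-1/\tau''\end{pmatrix},
\]
whose automorphy factor is $M=\sm{1&0}{z^t&\tau''}$. After conjugating by an element of $\Sp(2g,\QQ)$, we may assume that $v=v_0$ and $w=\pm mv_0J$. Then $\Gamma_{v,w}$ is a torsion-free arithmetic subgroup of the group $G':=\Sp(2g-2,\RR)$ fixing $v$ and $w$, and $G'$ commutes with $J$. With $\tilde u:=u\circ J$ we have
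\[
\ell_v=1/u,\qquad\ell_w=m^2/\tilde u,\qquad\omega_v=\phi(\tau')\eta,\qquad\omega_w=J^*(\phi'(\tau')\eta),
\]
where $\phi,\phi'$ are cusp forms of weight $g+1$ for $\Gamma_{v,w}$. Indeed, the stabilizer of the line $\QQ v_0$ preserves the shape \eqref{const}. Normalize the Petersson product $\langle\phi',\phi\rangle_{\rm P}$ as the mean of $\phi'\bar\phi\,(\det y')^{g+1}$, so that it does not depend on the group. By \eqref{bv},
\begin{equation}\label{norms}
b_v\ell_v^{1-g}=c_0\langle\phi,\phi\rangle_{\rm P}\,u^{g-1},\qquad b_w\ell_w^{1-g}=c_0\langle\phi',\phi'\rangle_{\rm P}\,\tilde u^{g-1}.
\end{equation}

Since $d(J\tau)=M^{-t}d\tau\,M^{-1}$, we have $J^*\eta=(\tau'')^{-g-1}\iota_{\nu\nu^t}\vol$, where $\nu:=\tau e_g$. We compute on the fiber $\tau'=i1_{g-1}$, using the coordinates $z$, $u$ and $x$, where $x+iu:=\tau''-(\im z)^tz$. On this fiber
\[
\det y=u,\qquad \nu^ty^{-1}e_g=\frac{x+iu}u,\qquad\frac1{\tilde u}=\nu^ty^{-1}\bar\nu=|z|^2+\frac{x^2+u^2}u,
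\]
\[
\tau''=\sigma+\frac{z^tz}{2i},\qquad\text{where }\ \sigma:=x+iu+\frac i2|z|^2 .
\]
So \eqref{metric} gives
\[
(\omega_w,\omega_v)=c_0\,\overline{\phi(\tau')}\,u^{g-1}(x+iu)^2\,\Psi(\tau),\qquad\Psi(\tau):=\frac{\phi'(\tau'-zz^t/\tau'')}{(\tau'')^{g+1}}.
\]

\emph{Step 2: integration over the fiber.} The rotations $z\mapsto sz$ with $|s|=1$, for fixed $x$ and $u$, preserve $\tilde u$, $\sigma$ and the measure. The map
\[
s\mapsto\begin{pmatrix}i1_{g-1}&sz\\ sz^t&\sigma+s^2z^tz/2i\end{pmatrix}
\]
is holomorphic. It sends the closed unit disc to $\calH_g$, because the $u$-coordinate of the image is $u+(1-|s|^2)|z|^2/2>0$. By the mean value property, the average of $\Psi$ over the rotations is $\phi'(i1_{g-1})\,\sigma^{-g-1}$.

Put $\zeta=a+i\delta:=(x+iu)\sqrt{\tilde u/u}$. Then
\[
\delta=\sqrt{u\tilde u}=\frac m{\sqrt{\ell_v\ell_w}},\qquad1-|\zeta|^2=\tilde u|z|^2,\qquad\sigma\sqrt{\tilde u/u}=\frac{i(1-\zeta^2)}{2\delta}.
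\]
The average of $(\omega_w,\omega_v)$ is therefore
\[
c_0\,\phi'(i1_{g-1})\overline{\phi(i1_{g-1})}\,(u\tilde u)^{(g-1)/2}K(\zeta),\qquad K(\zeta):=\zeta^2\Big(\frac{2\delta}{i(1-\zeta^2)}\Big)^{g+1}.
\]
After integrating over the direction of $z$, the measure on the fiber is a constant times $u^{-g-1}|z|^{2g-4}\,dx\,du\,d|z|^2$. In the variables $a$, $\ell=\ell_v$ and $\ell'=\ell_w$, this is a constant times
\[
(1-|\zeta|^2)^{g-2}(\ell\ell')^{g-3/2}\,da\,d\ell\,d\ell'\qquad(|\zeta|<1).
\]
Define, with both integrals taken over $a^2<1-\delta^2$,
\[
W(\delta):=\int K(\zeta)(1-|\zeta|^2)^{g-2}da,\qquad W_0(\delta):=\int(1-|\zeta|^2)^{g-2}da .
\]
Both vanish for $\delta\ge1$. By $G'$-equivariance the computation holds over every $\tau'$, with the factor $\phi'\bar\phi\,(\det y')^{g+1}$. We integrate over $\Gamma_{v,w}\backslash\calH_{g-1}$, apply the Cauchy--Schwarz inequality to $\langle\phi',\phi\rangle_{\rm P}$, and use \eqref{norms}. This gives
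\begin{equation}\label{first}
|I_{v,w}|\le C\iint f_v(\ell)f_w(\ell')\,|W(\delta)|\,(\ell\ell')^{g-3/2}d\ell\,d\ell',
\end{equation}
where $C$ is the constant in the measure times the volume of $\Gamma_{v,w}\backslash\calH_{g-1}$. With the same $C$, after rescaling $\ell$ and $\ell'$ by $\sqrt g$, we have
\begin{multline}\label{second}
\int_{\Gamma_{v,w}\backslash\calH_g}\tilde f_v(\ell_v)\tilde f_w(\ell_w)\,d\mu\\
=Cg^{g-1/2}\iint f_v(\ell)f_w(\ell')\,W_0(\delta/\sqrt g)\,(\ell\ell')^{g-3/2}d\ell\,d\ell' .
\end{multline}

\emph{Step 3: comparison of the kernels.} Let $0<\delta<1$. On the chord $\im\zeta=\delta$ of the unit circle we have $1-|\zeta|^2=1-\zeta^2+2i\delta\zeta$. With this substitution the integrand of $W$ is a rational function of $\zeta$, with poles only at $\pm1$. So we may replace the chord by the arc $\zeta=e^{i\vartheta}$, $\sin\vartheta\ge\delta$. On the arc, with $\rho:=\delta/\sin\vartheta\in(0,1]$,
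\[
|K(\zeta)|=\rho^{g+1},\qquad|1-\zeta^2+2i\delta\zeta|=2(1-\rho)\sin\vartheta .
\]
Writing $\rho=(1+s)/2$, we get
\[
\rho^{g+1}(1-\rho)^{g-2}=2^{1-2g}(1+s)^3(1-s^2)^{g-2}\le2^{1-2g}e^{3s-(g-2)s^2}\le2^{1-2g}e^{9/(4g-8)}.
\]
The integrals $\beta_j:=\int_0^\pi\sin^j\vartheta\,d\vartheta$ satisfy $2\pi/(j+1)\le\beta_j^2\le2\pi/j$. For $g\ge36$ we thus have $\beta_{g-2}\le1.44\,\beta_{2g-3}$ and $e^{9/(4g-8)}\le1.07$, so
\[
|W(\delta)|\le2^{-g-1}e^{9/(4g-8)}\beta_{g-2}\le2^{-g}\beta_{2g-3}.
\]
On the other hand,
\[
W_0(\delta/\sqrt g)=(1-\delta^2/g)^{g-3/2}\beta_{2g-3}\ge\beta_{2g-3}/e .
\]
Hence $|W(\delta)|\le e\,2^{-g}W_0(\delta/\sqrt g)$ for all $\delta>0$, and the lemma follows from \eqref{first} and \eqref{second}.
\end{proof}

\begin{proof}[{\bf Proof of proposition \ref{prop:sieve}}]
Consider the $\Gamma$-invariant square integrable form
\[
P:=\sum_{v\in\calP}\chi_v(\ell_v)\,\omega_v .
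\]
Put $S_\ep:=\calI(f^2)$, which increases to $S:=\kappa\Av(R_vb_v)$ as $\ep\to0$. Unfolding, and averaging $\omega$ over the transvections along $v$, gives
\[
\int_X(\omega,P)\,d\mu=\sum_{v\in\calC}I_{v,v}=S_\ep .
\]
Unfolding also shows that $\|P\|^2$ is the sum of the $I_{v,w}$ over $\calP^2/\Gamma$. By Lemmas \ref{lm:pair} and \ref{lm:var},
\[
\|P\|^2\le S_\ep+e\,2^{-g}g^{1/2-g}\int_XE_{\tilde f}^2\,d\mu\le S_\ep+e\,2^{-g}g^{1/2-g}\big(\calI(\tilde f)^2+2\calI(\tilde f^2)\big).
\]
We have $\calI(\tilde f^2)=g^{g/2}S_\ep$ and $\calI(\tilde f)=g^{g/2}\calI(f)$. By the Cauchy--Schwarz inequality,
\[
\calI(f)^2\le\Big(\frac{2\kappa}{g+1}\Av\big(\sqrt{b_v}\,R_v^{(g+1)/2}\big)\Big)^2\le\frac4{g^2}\,S\,\kappa\Av(R_v^g).
\]
Since $4e<11$ and $2e\,g^{(1-g)/2}<1$, it follows that
\[
\|P\|^2\le S\Big(1+2^{-g}\big(1+11g^{-3/2}\kappa\Av(R_v^g)\big)\Big).
\]
Insert this in $S_\ep^2\le\|\omega\|^2\|P\|^2$ and let $\ep\to0$.
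\end{proof}

\section{Non-existence of special divisors}
Combining the last three sections gives a quantitative form of Theorem \ref{thm:special}. Put
\[
c_g:=\max_{1\le\theta\le2}\Big(1-\frac{1+1600\,g^{7/2}(\theta/2)^g}{\theta}\Big).
\]

\begin{thm}\label{thm:norm}
For $g\ge36$ we have $c_g>0$, and $c_g\to1/2$ as $g\to\infty$. For $g\ge36$ and any level $n\ge3$, every holomorphic $(N-1)$-form $\omega$ on $X$ and the divisor $D$ of every non-zero modular form of weight $k>0$ satisfy
\[
c_g\,k\,\|\omega\|^2\le\int_Di^{(N-1)^2}\omega\wedge\bar\omega\le k\,\|\omega\|^2 .
\]
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:sieve} with $R_v=\theta r_v$, where $\theta\ge1$. By Proposition \ref{prop:order}, and since $11\cdot142+1<1600$,
\[
\theta\,\kappa\Av(r_vb_v)\le\|\omega\|^2\big(1+1600\,g^{7/2}(\theta/2)^g\big).
\]
Both inequalities now follow from \eqref{restr}. Taking a fixed $\theta$ close to $2$ shows that $c_g\to1/2$. Taking $\theta=1+1/g$ shows that $c_g>0$ whenever $1600\,e\,g^{9/2}<2^g$. For $g=36$ the left side is less than $4.4\cdot10^{10}$, and the right side exceeds $6.8\cdot10^{10}$. The inequality persists for larger $g$, since $g^{9/2}2^{-g}$ is then decreasing.
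\end{proof}

\begin{proof}[{\bf Proof of theorem \ref{thm:special}}]
By \eqref{pic}, a multiple of the given prime divisor is the divisor of a modular form of positive weight. Apply Proposition \ref{prop:restr} if $p\le N-2$, and Theorem \ref{thm:norm} if $p=N-1$.
\end{proof}

\begin{rem}\label{rem:g3}
For $g=3$ the components of the hyperelliptic divisor in $\calA_3(4,8)$ are special. Let $\nu$ be the vector product of the gradients of two distinct odd theta functions. Then $\iota_{\nu\nu^t}\vol$ is one of the non-zero $5$-forms of \cite{SM,DFGPS}. At a hyperelliptic Jacobian the two gradients define chords of the canonical conic, each joining two branch points, and $\nu$ is their point of intersection. The conic is also the conormal direction to the hyperelliptic divisor. If we choose two chords with a common endpoint, then $\nu$ lies on the conic. So $\nu\nu^t$ is tangent to the divisor, and the form restricts to zero on it.
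\end{rem}

\section{Rational images of Siegel modular varieties}
We now show that a rational image which is not rationally connected would produce, on a finite cover, a holomorphic form restricting to zero on a divisor.

\begin{proof}[{\bf Proof of theorem \ref{thm:rc}}]
Suppose that $Y$ is not rationally connected. The base of its maximal rationally connected fibration has positive dimension and is not uniruled \cite{GHS}. Replacing $Y$ by a smooth projective model of this base, we may assume that $p:=\dim Y>0$ and that $K_Y$ is pseudo-effective \cite{BDPP}.

The map $\pi:X\dashrightarrow Y$ is a morphism on an open set $X^\circ$ whose complement has codimension at least two. So line bundles on $Y$ pull back to line bundles on $X$, and for $M:=\pi^*K_Y$ we have a non-zero map $M\to\Omega^p_X$. By \eqref{pic}, $M=aL$ in $\op{Pic}(X)\otimes\QQ$. If $H$ is ample on $Y$, then for every $j>0$ some multiple of $jK_Y+H$ is effective. There are no non-zero modular forms of negative weight, so letting $j\to\infty$ gives $a\ge0$.

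Suppose that $a>0$, so that $M^{\otimes b}\cong L^{\otimes k}$ with $b,k>0$. Let $\bar M\subset\Omega^p_{\bar X}(\log\Delta)$ be the saturated rank one subsheaf that agrees with $M$ at the generic point; it is invertible. By the Koecher principle, the map $L^{\otimes k}\to(\Omega^p_X)^{\otimes b}$ extends to a map $\bar L^{\otimes k}\to\Omega^p_{\bar X}(\log\Delta)^{\otimes b}$. This map factors through $\bar M^{\otimes b}$, because $\bar M$ is a subbundle outside codimension two. Thus $\bar M$ is big. But by the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}, an invertible subsheaf of $\Omega^p_{\bar X}(\log\Delta)$ has Iitaka dimension at most $p<N$.

Hence $a=0$, and $M$ is a torsion line bundle. It becomes trivial on a finite \'etale cover of $X$, so after increasing the level we may assume that it is trivial. The image of a generator of $M$ is then a non-zero holomorphic $p$-form $\omega$ on $X$. Locally on $X^\circ$ it is a function times the pullback of a $p$-form from $Y$. Choose a smooth divisor $Z\subset Y$ meeting $\pi(X^\circ)$. Since $\dim Z<p$, the form $\omega$ restricts to zero on the non-empty divisor $\pi^{-1}(Z)$. This contradicts Theorem \ref{thm:special}.
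\end{proof}

\begin{rem}\label{rem:g2}
Both theorems fail for $g=2$. The variety $\calA_2(2)$ is an open subset of $\overline{\mathcal M}_{0,6}$, and forgetting a point maps it to the quintic del Pezzo surface $\overline{\mathcal M}_{0,5}$. The sum of the ten boundary curves of this surface has class $-2K$, so the double cover branched along it is a nodal K3 surface. The preimage of these curves in $\calA_2(2)$ is the locus of products, along which $\calA_2(4)\to\calA_2(2)$ has ramification index two. The normalized pullback of the double cover to $\calA_2(4)$ is therefore \'etale. So some Siegel modular threefold dominates a K3 surface, and the preimages of curves on that surface give infinitely many special divisors.
\end{rem}

\end{document}
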